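\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[lmargin=3.5cm,rmargin=3.5cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\ac}{\mathcal{A}}
\newcommand{\mc}{\mathcal{M}}
\newcommand{\uc}{\mathcal{U}}
\newcommand{\vc}{\mathcal{V}}
\newcommand{\wc}{\mathcal{W}}
\newcommand{\xc}{\mathcal{X}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
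\newcommand{\im}{\operatorname{Im}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\md}{\operatorname{mod}}

\title[Higher torsion classes via indecomposables]{Higher torsion classes via indecomposables and beyond finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mc$ be a $d$-cluster tilting subcategory of an abelian category $\ac$. When $\ac$ has finite length, we prove that $d$-torsion classes in $\mc$ are detected by morphisms and $d$-extensions between indecomposable objects alone. For arbitrary $\ac$, we prove that the $d$-torsion classes are the contravariantly finite subcategories closed under $d$-extensions and $d$-quotients. Contravariant finiteness is automatic when $\ac$ is noetherian, and in general it can be omitted at the cost of passing to the ind-completion. Both results strengthen the characterisation due to August, Haugland, Jacobsen, Kvamme, Palu and Treffinger. We show that the hypotheses are needed by classifying the $d$-torsion classes for higher Auslander algebras of type $\mathbb{A}$ over any totally ordered set.
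\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Torsion classes go back to Dickson \cite{D}, and much of their usefulness comes from the fact that they can be recognised by closure properties. In a noetherian abelian category they are the subcategories closed under extensions and quotients. In a Grothendieck category one adds closure under coproducts, and in an arbitrary abelian category one adds contravariant finiteness.

In higher homological algebra \cite{I1,J}, abelian categories are replaced by $d$-abelian categories, or equivalently by $d$-cluster tilting subcategories $\mc$ of abelian categories $\ac$ \cite{J,Kv2,EN2}. The corresponding notion of a $d$-torsion class is due to J{\o}rgensen \cite{Jo}. Building on \cite{AJST}, August, Haugland, Jacobsen, Kvamme, Palu and Treffinger proved that if $\ac$ has finite length, then the $d$-torsion classes are the subcategories of $\mc$ closed under $d$-extensions and $d$-quotients \cite[Theorem 1.1]{AHJ1}. This result underlies the subsequent work \cite{AHJ2,BJS,S} and \cite[Theorem D(2)]{Kv3}, all of which stays in finite length. To our knowledge it is the best characterisation available.

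We strengthen it in two directions. The first concerns what has to be checked. By \cite[Theorem 1.3]{AHJ1}, one may restrict to $d$-extensions between indecomposable objects, but only after closure under \emph{all} $d$-quotients has been established. This involves morphisms between arbitrarily large direct sums, and for higher Auslander algebras it required a separate calculation \cite[Section 5.2]{AHJ1}. Our first main result removes direct sums from the problem altogether.

\begin{theorem}[Theorem \ref{thm:length}]\label{intro:indec}
Let $\mc$ be a $d$-cluster tilting subcategory of an abelian length category. A subcategory $\uc\subseteq\mc$ is a $d$-torsion class if and only if the following hold:
\begin{enumerate}
\item[(C1)] Every morphism from an indecomposable object of $\mc$ to an indecomposable object of $\uc$ has a $d$-cokernel with all terms in $\uc$.
\item[(C2)] Every $d$-extension whose end terms are indecomposable objects of $\uc$ is equivalent to one with all terms in $\uc$.
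\end{enumerate}
Moreover, it suffices to check \textup{(C1)} for morphisms with simple image.
\end{theorem}

We do not assume that $\mc$ has finitely many indecomposables, nor that it is Hom-finite. Condition (C1) by itself does not imply closure under $d$-quotients for any $d$, see Example \ref{ex:tensor}, so the two reductions have to be made simultaneously. The proof leaves $\mc$ and runs by induction over a larger class of objects of $\ac$. The inductive step rests on the Harada--Sai lemma, used in the spirit of the standard proof of the first Brauer--Thrall theorem \cite[Chapter VI]{ARS}.

The second direction is the removal of the finite length hypothesis. Here we obtain the higher analogue of each of the three classical statements above.

\begin{theorem}[Theorems \ref{thm:general} and \ref{thm:KS}, Corollary \ref{cor:dickson}]\label{intro:general}
Let $\mc$ be a $d$-cluster tilting subcategory of any abelian category $\ac$. A subcategory of $\mc$ is a $d$-torsion class if and only if it is contravariantly finite and closed under $d$-extensions and $d$-quotients. Furthermore:
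\begin{enumerate}
\item If $\ac$ is noetherian, contravariant finiteness can be omitted.
\item If $\ac$ is well-powered and has coproducts, contravariant finiteness can be replaced by closure under coproducts.
\item If $\mc$ is Krull--Schmidt, the two closure conditions can be replaced by \textup{(C1)} and \textup{(C2)}.
\end{enumerate}
\end{theorem}

The proof in \cite{AHJ1} relies on minimal $d$-cokernels and on a torsion class in $\ac$ inducing the given $d$-torsion class. We use two factorisation properties instead. These also tell us what the closure conditions mean when nothing at all is assumed. Below, $\vec{\xc}$ consists of the filtered colimits of objects of $\xc$ in the ind-completion $\Ind\ac$.

\begin{theorem}[Theorem \ref{thm:ind}]\label{intro:ind}
Let $\mc$ be a $d$-cluster tilting subcategory of an essentially small abelian category $\ac$. Then $\uc\subseteq\mc$ is closed under $d$-extensions and $d$-quotients if and only if every $M\in\mc$ fits into an exact sequence
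\[
0\to T\to M\to V_1\to\cdots\to V_d\to 0
\]
in $\Ind\ac$ with $T\in\vec{\uc}$ and $V_i\in\vec{\mc}$, such that $0\to\Hom(U,V_1)\to\cdots\to\Hom(U,V_d)\to0$ is exact for all $U\in\uc$.
\end{theorem}

Finally, we attach to each totally ordered set $L$ a $d$-cluster tilting subcategory $\mc_L\subseteq\ac_L$ and classify its $d$-torsion classes. The family contains noetherian categories which are not of finite length, and within it the noetherian hypothesis is exactly the right one.

\begin{theorem}[Corollary \ref{cor:sharp}]\label{intro:sharp}
Closure under $d$-extensions and $d$-quotients characterises the $d$-torsion classes in $\mc_L$ if and only if $\ac_L$ is noetherian.
\end{theorem}

We claim no novelty for the case $d=1$ of these results. In particular, Theorem \ref{intro:ind} is modelled on the extension of torsion pairs to ind-completions in \cite{CB}. Two questions that we do not settle are recorded in Remarks \ref{rem:open1} and \ref{rem:open2}.

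\subsection*{Structure of the paper}
Section \ref{sec:background} collects the necessary background. Theorems \ref{intro:general} and \ref{intro:ind} are proved in Section \ref{sec:general}, apart from the Krull--Schmidt statement, which is shown together with Theorem \ref{intro:indec} in Section \ref{sec:indec}. Section \ref{sec:lattice} draws consequences for the lattice of $d$-torsion classes, and Section \ref{sec:ordered} treats the categories $\mc_L$.

\subsection*{Conventions and notation}
We fix an integer $d\geq1$ and a field $k$. No finiteness or smallness assumption is made on the abelian category $\ac$ unless it is stated. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. An additive category is \emph{Krull--Schmidt} if each object is a finite direct sum of objects with local endomorphism rings. This holds for length categories and their subcategories.

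We write $\Ext^j$ for Yoneda extension groups, formed in a larger universe if necessary, and $g_*\delta$ and $h^*\delta$ for the pushout and pullback of a class $\delta$. The notation $X\perp Y$ means that $\Ext^j(X,Y)=0$ for $0<j<d$.

\section{Background and preliminaries}\label{sec:background}

\subsection{$d$-cluster tilting subcategories}

A subcategory $\mc\subseteq\ac$ is \emph{$d$-cluster tilting} if it is functorially finite, generating and cogenerating, and
\[
\mc=\{X\in\ac\mid X\perp M\text{ for all }M\in\mc\}=\{X\in\ac\mid M\perp X\text{ for all }M\in\mc\}.
\]
From now on, $\mc$ denotes such a subcategory and $\uc$ a subcategory of $\mc$. Note that $\uc$ is contravariantly finite in $\mc$ if and only if it is so in $\ac$. The category $\mc$ is $d$-abelian \cite[Theorem 3.16]{J}, and every essentially small $d$-abelian category arises in this way \cite{Kv2,EN2}.

A \emph{weak cokernel} of a morphism $f\colon X\to Y$ in $\mc$ is the composite of $Y\to\Coker f$ with a left $\mc$-approximation. A complex
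\[
X_0\xrightarrow{f_0}X_1\xrightarrow{f_1}\cdots\xrightarrow{f_d}X_{d+1}\to0
\]
in $\mc$ gives a \emph{$d$-cokernel} of $f_0$, with terms $X_2,\dots,X_{d+1}$, if it becomes exact under $\Hom(-,M)$ for all $M\in\mc$. This holds if and only if it is exact in $\ac$, and each $f_i$ with $i\geq1$ is then a weak cokernel of $f_{i-1}$. If in addition $f_0$ is a monomorphism, the complex is a \emph{$d$-extension}. Two $d$-extensions are \emph{equivalent} if there is a chain map between them which is the identity on both end terms. See \cite{J} for these facts.

We need the following standard consequence of dimension shifting also for objects outside $\mc$.

\begin{lemma}\label{lem:shift}
Let $0\to X_0\to\cdots\to X_{d+1}\to0$ be an exact sequence in an abelian category, with class $\delta\in\Ext^d(X_{d+1},X_0)$.
\begin{enumerate}
\item If $N\perp X_i$ for all $i$, then the sequence
\[
0\to\Hom(N,X_0)\to\cdots\to\Hom(N,X_{d+1})\xrightarrow{h\mapsto h^*\delta}\Ext^d(N,X_0)\to\Ext^d(N,X_1)
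\]
is exact.
\item If $X_i\perp W$ for $i\geq1$, then a morphism $g\colon X_0\to W$ factors through $X_0\to X_1$ if and only if $g_*\delta=0$. In particular, it always does so if $X_{d+1}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_i$ be the image of $X_{i-1}\to X_i$. In (1), the connecting map $\Ext^j(N,Z_{i+1})\to\Ext^{j+1}(N,Z_i)$ is injective for $0<j<d$ and surjective for $0\leq j<d-1$. Thus $\Ext^1(N,Z_i)$ embeds in $\Ext^i(N,X_0)=0$ for $0<i<d$, which gives exactness up to $\Hom(N,X_d)$. Moreover, the composite
\[
\Hom(N,X_{d+1})\to\Ext^1(N,Z_d)\to\cdots\to\Ext^d(N,X_0)
\]
has the kernel of its first factor and the image of its last factor. This proves (1). In (2), the obstruction to extending $g$ lies in $\Ext^1(Z_2,W)$. Dually to the above, this group embeds in $\Ext^d(X_{d+1},W)$, and the obstruction is sent to $\pm g_*\delta$.
\end{proof}

\begin{proposition}\label{prop:basic}
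The following hold:
\begin{enumerate}
\item Starting from $C\in\ac$, take any left $\mc$-approximation, pass to its cokernel, and repeat. The cokernel reached after $d-1$ steps lies in $\mc$. Hence there is an exact sequence $0\to C\to V_1\to\cdots\to V_d\to0$ with $V_i\in\mc$.
\item For $X,Y\in\mc$, taking Yoneda classes identifies the equivalence classes of $d$-extensions from $X$ to $Y$ with $\Ext^d(Y,X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is \cite[Proposition 3.17]{J} and its proof. Part (2) goes back to \cite[A.1]{I1}, and we recall why it holds in our generality. Given $\delta$, choose a monomorphism $a\colon X\to E$ in $\mc$ with $a_*\delta=0$, and complete it to a $d$-extension. By Lemma \ref{lem:shift}(1), $\delta$ is a pullback of the class of this $d$-extension, so it is the class of a $d$-pullback \cite[duals of Theorem 3.8 and Proposition 4.8]{J}.

Now let $(E_i,e_i)$ and $(E'_i,e'_i)$ be $d$-extensions with the same class $\delta$. By Lemma \ref{lem:shift}(2) and the weak cokernel property, $1_X$ extends to a chain map $(c_i)$, and $c_{d+1}^*\delta=\delta$. Hence $1_Y-c_{d+1}=e'_ds$ for some $s$ by Lemma \ref{lem:shift}(1). Replacing $c_d$ by $c_d+se_d$ and $c_{d+1}$ by $1_Y$ gives an equivalence.
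\end{proof}

\subsection{$d$-torsion classes}

\begin{definition}\cite[Definition 1.1]{Jo}
We call $\uc$ a \emph{$d$-torsion class} if each $M\in\mc$ fits into a $d$-extension
\begin{equation}\label{eq:torsion}
0\to T\xrightarrow{\iota}M\to V_1\to\cdots\to V_d\to0
\end{equation}
with $T\in\uc$, such that
\begin{equation}\label{eq:Uexact}
0\to\Hom(U,V_1)\to\cdots\to\Hom(U,V_d)\to0
\end{equation}
is exact for all $U\in\uc$.
\end{definition}

\begin{definition}\cite[Definitions 3.6 and 3.7]{AHJ1}
We say that $\uc$ is \emph{closed under $d$-extensions} if each $d$-extension with end terms in $\uc$ is equivalent to one with all terms in $\uc$. It is \emph{closed under $d$-quotients} if each morphism $N\to U$ with $N\in\mc$ and $U\in\uc$ has a $d$-cokernel with all terms in $\uc$.
\end{definition}

\begin{lemma}\label{lem:criterion}
Let \eqref{eq:torsion} be an exact sequence in some abelian category, and suppose that $U\perp X$ for each of its terms $X$. Then \eqref{eq:Uexact} is exact if and only if $\Hom(U,\iota)$ is surjective and $\Ext^d(U,\iota)$ is injective.

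In particular, $\uc$ is a $d$-torsion class if and only if each $M\in\mc$ has a monic right $\uc$-approximation $\iota$ such that $\Ext^d(U,\iota)$ is injective for all $U\in\uc$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:shift}(1), the complex \eqref{eq:Uexact} is exact if and only if both $\Hom(U,M)\to\Hom(U,V_1)$ and $\Hom(U,V_d)\to\Ext^d(U,T)$ vanish. This gives the first claim. For the second, apply Proposition \ref{prop:basic}(1) to $\Coker\iota$.
\end{proof}

\section{Closure conditions in arbitrary $d$-abelian categories}\label{sec:general}

We first translate the closure conditions into factorisation properties. We then use these to prove the general characterisation in Section \ref{subsec:char}, and Theorem \ref{intro:ind} in Section \ref{subsec:ind}.

\subsection{Two factorisation properties}

In the following conditions, $g\colon U\to M$ ranges over all morphisms with $U\in\uc$ and $M\in\mc$.
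\begin{enumerate}
\item[(Q)] If $f\colon N\to U$ is a morphism in $\mc$ with $gf=0$, then $g$ factors as $U\xrightarrow{a}U'\xrightarrow{b}M$ with $U'\in\uc$ and $af=0$.
\item[(E)] If $Y\in\uc$ and $\delta\in\Ext^d(Y,U)$ satisfies $g_*\delta=0$, then $g$ factors as $U\xrightarrow{a}U'\xrightarrow{b}M$ with $U'\in\uc$ and $a_*\delta=0$.
\end{enumerate}

\begin{proposition}\label{prop:QE}
The subcategory $\uc$ is closed under $d$-quotients if and only if it satisfies \textup{(Q)}. It is closed under $d$-extensions and $d$-quotients if and only if it satisfies \textup{(Q)} and \textup{(E)}.
\end{proposition}

\begin{proof}
Closure under $d$-quotients gives (Q), by taking for $a$ the first morphism of a $d$-cokernel of $f$ with terms in $\uc$. Similarly, closure under $d$-extensions gives (E), by taking for $a$ the first morphism of a $d$-extension in $\uc$ with class $\delta$ and using Lemma \ref{lem:shift}(2).

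Assume (Q), and let $f\colon N\to U$ be given. If (Q) is applied to a weak cokernel $g$ of $f$, then the resulting $a$ is again a weak cokernel of $f$. We can thus form successive weak cokernels $N\to U\to U_1\to\cdots\to U_d$ with $U_i\in\uc$. The last morphism passes through a left $\mc$-approximation $C\to U_d$, where $C$ is the cokernel of the preceding morphism. As $C\in\mc$ by Proposition \ref{prop:basic}(1), this approximation splits, so $C\in\uc$. Replacing $U_d$ by $C$ gives a $d$-cokernel of $f$ with terms in $\uc$.

Assume now (Q) and (E), and consider a $d$-extension
\[
0\to E_0\xrightarrow{e_0}E_1\xrightarrow{e_1}\cdots\xrightarrow{e_d}E_{d+1}\to0
\]
with $E_0,\dots,E_{i-1}$ and $E_{d+1}$ in $\uc$ for some $1\leq i\leq d$. By induction, it suffices to find an equivalent one in which the term in degree $i$ is also in $\uc$.

There are $U'\in\uc$ and morphisms $a\colon E_{i-1}\to U'$, $b$ and $c$ such that
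\[
e_{i-1}=ba\qquad\text{and}\qquad a=ce_{i-1}.
\]
For $i=1$, this follows from (E) and Lemma \ref{lem:shift}(2). For $i>1$, it follows from (Q), as $e_{i-1}$ is a weak cokernel of $e_{i-2}$. Since $(1-bc)e_{i-1}=0$, we have $1-bc=se_i$ for some $s$. Therefore
\[
\begin{pmatrix}c\\ e_i\end{pmatrix}\colon E_i\to U'\oplus E_{i+1}
\]
is a split monomorphism. If $i=d$, this shows that $E_d\in\uc$. If $i<d$, it shows that the pushout $E'$ of $c$ and $e_i$ lies in $\mc$, and that the pushout square is also a pullback. The morphisms $e_i$ and $U'\to E'$ then have the same kernel and cokernel. We hence obtain an equivalent $d$-extension
\[
0\to E_0\to\cdots\to E_{i-1}\xrightarrow{a}U'\to E'\to E_{i+2}\to\cdots\to E_{d+1}\to0.\qedhere
\]
\end{proof}

\subsection{Characterising $d$-torsion classes}\label{subsec:char}

By a \emph{$\uc$-image} in $M$ we mean the image of a morphism $U\to M$ with $U\in\uc$. The sum of two $\uc$-images is a $\uc$-image, so a maximal $\uc$-image contains all the others.

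\begin{lemma}\label{lem:image}
Suppose that $\uc$ satisfies \textup{(Q)}. If $M\in\mc$ has a maximal $\uc$-image $T$, then $T\in\uc$, and the inclusion $\iota\colon T\to M$ is a right $\uc$-approximation.
\end{lemma}

\begin{proof}
Let $\pi\colon U\to T$ be an epimorphism with $U\in\uc$. Choose $f\colon N\to U$ in $\mc$ with image $\Ker\pi$. By (Q), we have $\iota\pi=ba$ with $a\colon U\to U'$, $U'\in\uc$ and $af=0$. Then $a=\bar a\pi$ for some $\bar a$, while $b=\iota b'$ for some $b'$ by the maximality of $T$. It follows that $b'\bar a=1_T$, so $T$ is a direct summand of $U'$. Every morphism from $\uc$ to $M$ lands in $T$, which gives the last claim.
\end{proof}

\begin{theorem}\label{thm:general}
A subcategory $\uc\subseteq\mc$ is a $d$-torsion class if and only if it is contravariantly finite and closed under $d$-extensions and $d$-quotients.
\end{theorem}

\begin{proof}
Let $\uc$ be a $d$-torsion class. For $M\in\mc$, let $\iota\colon T\to M$ be the approximation from Lemma \ref{lem:criterion}. Any $g\colon U\to M$ with $U\in\uc$ can be written as $\iota a$. If $gf=0$, then $af=0$ as $\iota$ is monic. If $g_*\delta=0$, then $a_*\delta=0$ as $\Ext^d(Y,\iota)$ is injective for $Y\in\uc$. Thus (Q) and (E) hold, and Proposition \ref{prop:QE} applies.

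For the converse, let $M\in\mc$. The image of a right $\uc$-approximation of $M$ is a maximal $\uc$-image, so Lemma \ref{lem:image} yields a monic right $\uc$-approximation $\iota\colon T\to M$. We conclude by an argument of Wakamatsu type, as in \cite{Jo} and \cite[Proposition 3.16]{AHJ1}. Let $Y\in\uc$ and $\delta\in\Ext^d(Y,T)$ with $\iota_*\delta=0$. By (E), we have a factorisation $\iota=ba$ through $\uc$ with $a_*\delta=0$. Writing $b=\iota c$, we get $ca=1_T$, so $\delta=c_*a_*\delta=0$. Lemma \ref{lem:criterion} shows that $\uc$ is a $d$-torsion class.
\end{proof}

\begin{corollary}\label{cor:dickson}
The following hold:
\begin{enumerate}
\item If $\ac$ is noetherian, then $\uc$ is a $d$-torsion class if and only if it is closed under $d$-extensions and $d$-quotients.
\item If $\ac$ is well-powered and has small coproducts, then $\uc$ is a $d$-torsion class if and only if it is closed under $d$-extensions, $d$-quotients and coproducts.
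\end{enumerate}
\end{corollary}

\begin{proof}
For sufficiency, we only need each $M\in\mc$ to have a maximal $\uc$-image, by Lemma \ref{lem:image} and Theorem \ref{thm:general}. This is clear in (1). In (2), choose one morphism $U\to M$ for each $\uc$-image and form the coproduct.

For necessity, it remains to see that a $d$-torsion class is closed under coproducts. Each summand of a coproduct of objects of $\uc$ lifts to a right $\uc$-approximation of that coproduct. The approximation therefore splits, and the coproduct lies in $\uc$.
\end{proof}

Part (2) applies, for instance, to $\operatorname{Add}M\subseteq\operatorname{Mod}A$ for a $d$-cluster tilting module $M$ over an Artin algebra $A$, see \cite{EN1}. Examples for (1) are given in Section \ref{sec:ordered}.

\subsection{Passing to the ind-completion}\label{subsec:ind}

In this subsection, $\ac$ is essentially small. Recall that $\Ind\ac$ is a Grothendieck category generated by its full exact subcategory $\ac$, and that
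\begin{equation}\label{eq:colim}
\Ext^j_{\Ind\ac}(X,\varinjlim Y_i)\cong\varinjlim\Ext^j_\ac(X,Y_i)
\end{equation}
for $j\geq0$, $X\in\ac$ and any filtered diagram $(Y_i)$ in $\ac$, see \cite[Sections 8.6 and 15.3]{KaS}. In particular, $N\perp V$ for $N\in\mc$ and $V\in\vec\mc$. We do not need $\vec\mc$ to be $d$-cluster tilting, a question which is studied in \cite{EN3}. The following lemma is enough.

\begin{lemma}\label{lem:indcores}
Each $C\in\Ind\ac$ admits an exact sequence $0\to C\to V_1\to\cdots\to V_d\to0$ with $V_i\in\vec\mc$.
\end{lemma}

\begin{proof}
Write $C=\varinjlim C_i$ for a diagram in $\ac$ over a directed poset. Passing to the poset of finite subsets which have a largest element, we may assume that each index has finitely many predecessors.

We construct a morphism of diagrams $(C_i)\to(N_i)$ by induction on $i$. Let $P_i$ be the colimit of the finite diagram formed by the $C_j$ with $j\leq i$ and the $N_j$ with $j<i$, and let $P_i\to N_i$ be a left $\mc$-approximation.

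We claim that $C_i\to N_i$ is a left $\mc$-approximation. Given $g\colon C_i\to M$ with $M\in\mc$, define $g_j\colon N_j\to M$ for $j\leq i$ inductively. The composites $C_l\to C_i\to M$ for $l\leq j$ and the morphisms $g_l$ for $l<j$ induce a morphism $P_j\to M$, and we let $g_j$ be an extension of it to $N_j$. Then $g_i$ extends $g$, proving the claim.

Now repeat the construction with the diagram of cokernels. After $d-1$ steps we reach a diagram in $\mc$ by Proposition \ref{prop:basic}(1). As filtered colimits are exact, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:ind}
The following are equivalent:
\begin{enumerate}
\item The subcategory $\uc$ is closed under $d$-extensions and $d$-quotients.
\item Each $M\in\vec\mc$ fits into an exact sequence \eqref{eq:torsion} in $\Ind\ac$ with $T\in\vec\uc$ and $V_i\in\vec\mc$, such that \eqref{eq:Uexact} is exact for all $U\in\uc$.
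\item Each $M\in\mc$ fits into such a sequence.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1) and let $M\in\vec\mc$. By Proposition \ref{prop:QE} and \eqref{eq:colim}, the conditions (Q) and (E) also hold for morphisms $g\colon U\to M$. The category of all such morphisms, with $U\in\uc$, is filtered. Indeed, it has finite coproducts, and (Q) applied to the difference of two parallel arrows gives an arrow which coequalises them. Let $T\in\vec\uc$ be the colimit of the objects $U$ over this category, and let $\iota\colon T\to M$ be the induced morphism.

By construction, $\Hom(U,\iota)$ is surjective for $U\in\uc$. In view of \eqref{eq:colim}, condition (Q) says that $\Hom(N,\iota)$ is injective for $N\in\mc$, and (E) says that $\Ext^d(Y,\iota)$ is injective for $Y\in\uc$. As $\mc$ generates $\Ind\ac$, the morphism $\iota$ is monic. Applying Lemma \ref{lem:indcores} to $\Coker\iota$, and then Lemma \ref{lem:criterion}, we obtain (2).

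Clearly (2) implies (3). Assume (3), and write $T=\varinjlim U_i$ with $U_i\in\uc$. By Lemma \ref{lem:criterion}, any $g\colon U\to M$ with $U\in\uc$ has the form $\iota g'$. Moreover, in the situations of (Q) and (E) we have $g'f=0$ and $g'_*\delta=0$, respectively. By \eqref{eq:colim}, the morphism $g'$ is represented by some $a\colon U\to U_i$ with the same vanishing property. Thus (Q) and (E) hold, and (1) follows from Proposition \ref{prop:QE}.
\end{proof}

\section{Closure by indecomposables}\label{sec:indec}

The goal of this section is to prove Theorem \ref{intro:indec} and its Krull--Schmidt counterpart. The following is assumed in Sections \ref{subsec:terminal} and \ref{subsec:exist}.

\begin{setup}\label{setup}
The category $\mc$ is Krull--Schmidt, and $\uc\subseteq\mc$ satisfies the conditions (C1) and (C2) of Theorem \ref{intro:indec}. We put
\[
\wc=\{W\in\ac\mid U\perp W\text{ for all }U\in\uc\}.
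\]
\end{setup}

Note that $\mc\subseteq\wc$. We build the torsion subobject of $M\in\mc$ one indecomposable summand at a time. Dividing out a summand takes us out of $\mc$, but for the right choice of summand we stay in $\wc$.

\subsection{Terminal morphisms}\label{subsec:terminal}

\begin{lemma}\label{lem:kill}
Let $g\colon X\to W$ be a morphism with $X\in\uc$ indecomposable and $W\in\wc$, and let $K$ be a non-zero subobject of $\Ker g$. Then $g$ factors as $X\xrightarrow{a}U'\to W$ with $U'\in\uc$ and $K\cap\Ker a\neq0$.
\end{lemma}

\begin{proof}
As $\mc$ is generating and Krull--Schmidt, there is a non-zero morphism $f\colon N\to X$ with image in $K$ and with $N\in\mc$ indecomposable. By (C1), there is an exact sequence
\[
0\to\Coker f\to U_1\to\cdots\to U_d\to0
\]
with $U_i\in\uc$. The morphism $\Coker f\to W$ induced by $g$ extends to $U_1$ by Lemma \ref{lem:shift}(2). We can hence take $a$ to be $X\to\Coker f\to U_1$.
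\end{proof}

\begin{remark}\label{rem:simple}
This is the only place where (C1) is used. If $\ac$ has finite length, we may replace $K$ by a simple subobject, and then $f$ has simple image.
\end{remark}

\begin{definition}
Let $W\in\wc$.
\begin{enumerate}
\item A morphism $g\colon X\to W$ with $X\in\uc$ indecomposable is \emph{terminal} if $a$ is a split monomorphism whenever $g$ factors as $X\xrightarrow{a}U'\to W$ with $U'\in\uc$.
\item The object $W$ is \emph{good} if it has a subobject $T\in\uc$ such that $\Ext^j(U,W/T)=0$ for all $U\in\uc$ and $0\leq j<d$.
\end{enumerate}
\end{definition}

If $W$ receives no non-zero morphism from $\uc$, then it is good, with $T=0$. If all objects of $\mc$ are good, then $\uc$ is a $d$-torsion class. Indeed, the vanishing for $j=0$ and $j=d-1$ gives the two conditions in Lemma \ref{lem:criterion}.

\begin{lemma}\label{lem:step}
Let $W\in\wc$, and let $g\colon X\to W$ be terminal. The following hold:
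\begin{enumerate}
\item The morphism $g$ is monic, and $\Ext^j(U,g)$ is injective for $U\in\uc$ and $1\leq j\leq d$.
\item We have $W/X\in\wc$, and $\Hom(U,W)\to\Hom(U,W/X)$ is surjective for $U\in\uc$.
\item If $W/X$ is good, then so is $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The morphism $g$ is monic by Lemma \ref{lem:kill}. For $1\leq j<d$, the group $\Ext^j(U,X)$ is zero. For $j=d$, we may assume by additivity that $U$ is indecomposable. Let $\delta\in\Ext^d(U,X)$ satisfy $g_*\delta=0$. By (C2), it is the class of a $d$-extension with all terms in $\uc$, and $g$ factors through the first morphism $a$ of this $d$-extension by Lemma \ref{lem:shift}(2). Thus $a$ is a split monomorphism. Since $a_*\delta=0$, we get $\delta=0$. This proves (1).

By (1), the maps $\Ext^j(U,W)\to\Ext^j(U,W/X)$ are surjective for $0\leq j<d$, which gives (2).

For (3), let $X\subseteq T\subseteq W$ be such that $T/X\in\uc$ shows that $W/X$ is good. As $g$ extends to $T$, the class of $0\to X\to T\to T/X\to0$ lies in the kernel of $\Ext^1(T/X,g)$. By (1), the sequence splits. Hence $T\in\uc$, and $T$ shows that $W$ is good.
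\end{proof}

\subsection{Existence of terminal morphisms}\label{subsec:exist}

The Harada--Sai lemma \cite{HS} states that a composite of $2^n-1$ non-isomorphisms between indecomposable objects of length at most $n$ is zero. The usual proof \cite[Section VI.1]{ARS} only involves kernels, images and lengths, and is valid in any length category. Decomposing into indecomposables, we see that a composite of $2^n-1$ radical morphisms between arbitrary objects of length at most $n$ is zero.

The lemma does not apply directly to $\uc$, since taking $d$-cokernels can make objects longer. We overcome this by bounding the images of morphisms instead.

\begin{proposition}\label{prop:terminal}
Assume that $\ac$ has finite length. If $W\in\wc$ receives a non-zero morphism from $\uc$, then there is a terminal morphism to $W$.
\end{proposition}

\begin{proof}
Suppose not, and let $n$ be the length of $W$. Fix an indecomposable $X_0\in\uc$ with $\Hom(X_0,W)\neq0$. Call a morphism $x\colon X_0\to X$ \emph{visible} if $X\in\uc$ is indecomposable and $gx\neq0$ for some $g\colon X\to W$. In particular, the identity of $X_0$ is visible. We use the following observation twice.
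\begin{enumerate}
\item[$(*)$] If $gx\neq0$ and $g$ factors as $X\xrightarrow{a}U'\to W$ with $U'\in\uc$, then $pax$ is visible for the projection $p$ of $U'$ onto some indecomposable summand.
\end{enumerate}

We first claim that for each visible $x\colon X_0\to X$, there is a non-isomorphism $r$ such that $rx$ is visible. Choose $g$ with $gx\neq0$. As $g$ is not terminal, it factors through some $a\colon X\to U'$ which is not a split monomorphism. We can take $r=pa$ as in $(*)$.

We next claim that for each visible $x\colon X_0\to X$, there is a morphism $a\colon X\to X'$ such that $ax$ is visible and $\im a$ has length at most $n$. Among all $a$ for which $ax$ is visible, choose one with maximal kernel. Let $g\colon X'\to W$ satisfy $gax\neq0$, and put $K=\Ker g\cap\im a$. If $K\neq0$, then by Lemma \ref{lem:kill} the morphism $g$ factors through some $a'\colon X'\to U'$ with $U'\in\uc$ and $\Ker a'\cap\im a\neq0$. By $(*)$, some $pa'ax$ is visible. But $\Ker(pa'a)$ strictly contains $\Ker a$, contrary to our choice. Thus $K=0$, so $\im a$ embeds in $W$, and the claim follows.

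Applying the two claims alternately gives an infinite sequence
\[
X_0\xrightarrow{a_0}X_0'\xrightarrow{r_0}X_1\xrightarrow{a_1}X_1'\xrightarrow{r_1}X_2\xrightarrow{a_2}\cdots
\]
of morphisms between indecomposables in which all composites are non-zero. Each $r_i$ is a radical morphism, and each $C_i=\im a_i$ has length at most $n$. The morphisms
\[
C_i\hookrightarrow X_i'\xrightarrow{r_i}X_{i+1}\twoheadrightarrow C_{i+1}
\]
are radical, and the composite $C_0\to C_m$ is non-zero for all $m$, since $a_mr_{m-1}\cdots r_0a_0$ factors through it. This contradicts the Harada--Sai lemma.
\end{proof}

\subsection{The characterisation}

\begin{theorem}\label{thm:length}
Assume that $\ac$ has finite length. A subcategory $\uc\subseteq\mc$ is a $d$-torsion class if and only if it satisfies \textup{(C1)} and \textup{(C2)}. It suffices to require \textup{(C1)} for morphisms with simple image.
\end{theorem}

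\begin{proof}
Necessity is contained in Theorem \ref{thm:general}. For sufficiency, we show by induction on length that every $W\in\wc$ is good. We may assume that $W$ receives a non-zero morphism from $\uc$, so there is a terminal morphism $X\to W$ by Proposition \ref{prop:terminal}. By Lemma \ref{lem:step}, the object $W/X$ lies in $\wc$ and is shorter than $W$. It is therefore good, and hence so is $W$. The last statement follows from Remark \ref{rem:simple}.
\end{proof}

Contravariant finiteness provides terminal morphisms without any chain condition.

\begin{theorem}\label{thm:KS}
Assume that $\mc$ is Krull--Schmidt. A subcategory $\uc\subseteq\mc$ is a $d$-torsion class if and only if it is contravariantly finite and satisfies \textup{(C1)} and \textup{(C2)}.
\end{theorem}

\begin{proof}
Again we only need sufficiency, and we show that every $W\in\wc$ is good. We use induction on the least number $m$ of indecomposable summands in the domain of a right $\uc$-approximation of $W$. The case $m=0$ is clear. Otherwise, let $(g\ \,g')\colon X\oplus T'\to W$ be an approximation attaining $m$, with $X$ indecomposable.

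We claim that $g$ is terminal. Let $g=ba$ be a factorisation through $\uc$, and write $b=gc+g'c'$. Then $g(1-ca)=g'c'a$. If $a$ is not a split monomorphism, then $1-ca$ is invertible in the local ring $\End(X)$. In that case $g$ factors through $g'$, so $g'$ is itself an approximation. This contradicts the choice of $m$.

By Lemma \ref{lem:step}(2), we have $W/X\in\wc$, and the composite $T'\to W\to W/X$ is a right $\uc$-approximation. Thus $W/X$ is good by induction, and so is $W$ by Lemma \ref{lem:step}(3).
\end{proof}

\begin{remark}\label{rem:open1}
Suppose that $\ac$ is noetherian and $\mc$ is Krull--Schmidt. By Lemma \ref{lem:image} and Theorem \ref{thm:KS}, a subcategory which is closed under $d$-quotients and satisfies (C2) is a $d$-torsion class. This extends \cite[Theorem 1.3]{AHJ1}. We do not know whether (C1) and (C2) alone suffice in this generality.
\end{remark}

The next example shows that closure under $d$-quotients cannot be tested on indecomposables unless (C2) is present.

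\begin{example}\label{ex:tensor}
Let $k$ be algebraically closed, let $Q$ be the quiver $1\to2\leftarrow3$, and put $A=(kQ)^{\otimes d}$. By \cite[Corollary 1.5]{HI}, the subcategory $\mc=\add(A\oplus DA)$ is $d$-cluster tilting in $\md A$. The simple, indecomposable projective and indecomposable injective modules $S_v$, $P_v$ and $I_v$ are indexed by $v\in\{1,2,3\}^d$, and they are tensor products of the corresponding $kQ$-modules. The unique sink is $z=(2,\dots,2)$, and the set of sources is $\Sigma=\{1,3\}^d$. Each $P_v$ has socle $S_z$ and is one-dimensional at $z$, while $I_v$ vanishes at $z$ for $v\neq z$. Let
\[
\uc=\add\bigl(\{P_v\mid v\in\Sigma\}\cup\{I_v\mid v\neq z\}\bigr).
\]

The cokernel $C$ of a non-zero morphism to an indecomposable object of $\uc$ vanishes at $z$. Hence all terms of its minimal injective resolution lie in $\uc$. The term in degree $d$ of the minimal projective resolution of a simple module is $P_z$ or zero, so $C$ has injective dimension at most $d-1$. This shows that $\uc$ satisfies (C1).

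On the other hand, the module $I_2\otimes P_1\otimes\cdots\otimes P_1$ is the cokernel of a morphism
\[
P_{(2,1,\dots,1)}\to P_{(1,1,\dots,1)}\oplus P_{(3,1,\dots,1)}.
\]
It has simple socle $S_z$ and dimension $3\cdot2^{d-1}$. If it embedded in an object of $\uc$, then it would embed in some $P_v$, which has dimension at most $2^d$. Therefore $\uc$ is not closed under $d$-quotients.
\end{example}

\section{The lattice of $d$-torsion classes}\label{sec:lattice}

In this section, $\mc$ is Krull--Schmidt. Every morphism $g\colon U\to M$ in $\mc$ then has the form
\[
\begin{pmatrix}g_{\min}\\0\end{pmatrix}\colon U\to M_g\oplus M'
\]
with $g_{\min}$ left minimal \cite[Corollary 1.4]{KrS}. If $g$ and $a\colon U\to U'$ factor through each other, then $M_g$ is a direct summand of $U'$.

\begin{lemma}\label{lem:minimal}
The subcategory $\uc$ is closed under $d$-extensions and $d$-quotients if and only if $M_g\in\uc$ whenever $g\colon U\to M$, with $U\in\uc$, is the first morphism of a $d$-cokernel or of a $d$-extension ending in $\uc$.
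\end{lemma}

\begin{proof}
We use Proposition \ref{prop:QE}. For such a $g$, the morphism $a$ supplied by (Q) or (E) and the morphism $g$ factor through each other, so $M_g\in\uc$. Conversely, given $f$ or $\delta$, let $g$ be the first morphism of a $d$-cokernel of $f$ or of a $d$-extension with class $\delta$. Then $g_{\min}$ can be used as $a$ in (Q) or (E).
\end{proof}

\begin{corollary}\label{cor:lattice}
If $\ac$ is noetherian and $\mc$ is Krull--Schmidt, then the $d$-torsion classes in $\mc$ form a complete lattice, in which meets are intersections.
\end{corollary}

\begin{proof}
The condition in Lemma \ref{lem:minimal} is preserved by arbitrary intersections, and it characterises $d$-torsion classes by Corollary \ref{cor:dickson}(1).
\end{proof}

\begin{remark}\label{rem:open2}
Corollary \ref{cor:lattice} extends \cite[Theorem 1.2]{AHJ1}. The noetherian hypothesis cannot be dropped, see Example \ref{ex:orders}(3). We do not know whether the Krull--Schmidt hypothesis is needed for $d\geq2$.
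\end{remark}

In finite length, Theorem \ref{thm:length} also describes joins. This extends the procedure in \cite[Algorithm 5.15]{AHJ1} from higher Auslander algebras to all $\mc$. Recall that a subcategory contains some $d$-cokernel of a given morphism, or some $d$-extension in a given class, if and only if it contains the minimal one \cite[Section 2.2]{AHJ1}.

\begin{corollary}\label{cor:generate}
Assume that $\ac$ has finite length, and let $\xc$ be a class of indecomposable objects of $\mc$. The indecomposables in the smallest $d$-torsion class containing $\xc$ are those obtained from $\xc$ by finitely many of the following steps:
\begin{enumerate}
\item Add the indecomposable summands of the terms in the minimal $d$-cokernel of a morphism $N\to X$, where $N\in\mc$ is indecomposable and $X\in\xc$.
\item Add the indecomposable summands of the terms in a minimal $d$-extension with end terms in $\xc$.
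\end{enumerate}
\end{corollary}

\begin{proof}
These objects lie in every $d$-torsion class containing $\xc$, and their additive closure satisfies (C1) and (C2).
\end{proof}

For higher Auslander algebras of type $\mathbb{A}$, the lattice of $d$-torsion classes is join-semidistributive \cite{S}. We end the section by noting that this fails in general.

\begin{example}
Let $\mc$ be as in Example \ref{ex:tensor}, with $d\geq2$. For $v\in\Sigma\cup\{z\}$, the simple module $S_v$ is injective or projective, so $\add S_v$ is a $d$-torsion class by Theorem \ref{thm:length}. Fix $v\in\Sigma$, and let $\vc$ be the join of $\add S_z$ and $\add S_v$.

The minimal projective resolution of $S_v$ is a minimal $d$-extension from $S_z$ to $S_v$. Hence $\vc$ contains $P_w$ whenever $w_i\in\{2,v_i\}$ for all $i$. Moreover, if a simple module $S_u$ with $u\neq z$ is a quotient of an object of $\vc$, then it embeds in an object of $\vc$. This forces $I_u\in\vc$, as no other indecomposable of $\mc$ has $S_u$ in its socle.

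Let $w$ be obtained from $v$ by replacing one entry by $2$, and let $v'\in\Sigma$ be obtained by changing the same entry. Since $d\geq2$, we have $w\neq z$, so $I_w\in\vc$. As $S_{v'}$ is a quotient of $I_w$, it follows that $S_{v'}=I_{v'}\in\vc$. By symmetry, $\vc$ is also the join of $\add S_z$ and $\add S_{v'}$. But $\add S_v\cap\add S_{v'}=0$ and $\vc\neq\add S_z$, so the lattice is not join-semidistributive.
\end{example}

\section{Higher Auslander algebras over totally ordered sets}\label{sec:ordered}

We now test the general theory on directed unions of the $d$-cluster tilting subcategories $\mc^d_n\subseteq\md A^d_n$ of higher Auslander algebras of type $\mathbb{A}$ \cite{I2,OT}, for which we use the notation of \cite[Section 5.1]{AHJ1}. The passage to a union follows \cite[Section 6.2]{AHJ1}, and the inclusions involved are of the kind studied in \cite{HJ}. We claim no originality for the construction itself.

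\subsection{The categories $\mc_L$}

Let $L$ be a totally ordered set with at least $d+1$ elements, and give $L^d$ the product order. By a \emph{module} we mean a contravariant functor $L^d\to\md k$. The \emph{cells} of a finite subset $F=\{f_0<\cdots<f_m\}\subseteq L$ with $m\geq d$ are the sets
\[
(f_{j_1-1},f_{j_1}]\times\cdots\times(f_{j_d-1},f_{j_d}]\qquad\text{for }1\leq j_1<\cdots<j_d\leq m.
\]
Let $\ac_F$ be the category of modules which vanish outside the cells, and whose structure maps within each cell are isomorphisms. Evaluation at the largest elements of the cells gives an equivalence $\ac_F\simeq\md A^d_{m-d+1}$, where the cell above corresponds to the vertex $(j_1-1,\dots,j_d-d)$. For $F\subseteq F'$ we have a full exact inclusion $\ac_F\subseteq\ac_{F'}$, so $\ac_L=\bigcup_F\ac_F$ is a Hom-finite abelian category.

From now on, a \emph{tuple} is a strictly increasing sequence $x=(x_0,\dots,x_d)$ in $L$. Let $M_x$ be the module with value $k$ and identity maps on $(x_0,x_1]\times\cdots\times(x_{d-1},x_d]$, and with value zero elsewhere. If $x_i=f_{l_i}$ for all $i$, then $M_x$ corresponds to the module indexed by $(l_0,l_1-1,\dots,l_d-d)$ in \cite{AHJ1}. The $M_x$ with entries in $F$ thus generate a $d$-cluster tilting subcategory $\mc_F\subseteq\ac_F$. By \cite[Proposition 5.2]{AHJ1}, we have
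\begin{equation}\label{eq:hom}
\Hom(M_y,M_x)\neq0\iff y_0\leq x_0<y_1\leq x_1<\cdots<y_d\leq x_d.
\end{equation}

\begin{proposition}
The subcategory $\mc_L=\bigcup_F\mc_F$ is $d$-cluster tilting in $\ac_L$.
\end{proposition}

\begin{proof}
By \cite[Proposition 4.4]{Kv1}, it suffices to show that $M\perp N$ for all $M,N\in\mc_L$, and that each object has a resolution and a coresolution by $d$ objects of $\mc_L$. Both properties are inherited from the $\mc_F$, since every finite exact sequence in $\ac_L$ lies in some $\ac_F$.
\end{proof}

\subsection{Classifying the $d$-torsion classes}

For a set $I$ of tuples, put $\uc_I=\add\{M_x\mid x\in I\}$. Every subcategory of $\mc_L$ is of this form.

\begin{theorem}\label{thm:ordered}
The subcategory $\uc_I$ is a $d$-torsion class in $\mc_L$ if and only if the following hold for all tuples $x$ and $z$:
\begin{enumerate}
\item If $x\in I$, $x\leq z$ and $x_d=z_d$, then $z\in I$.
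\item If $x,z\in I$ and $x_0<z_0\leq x_1<z_1\leq\cdots\leq x_d<z_d$, then $I$ contains each tuple $y$ with $y_i\in\{x_i,z_i\}$ for all $i$.
\item The set $\{c\in(x_{d-1},x_d]\mid(x_0,\dots,x_{d-1},c)\in I\}$ is empty or has a largest element.
\end{enumerate}
Conditions \textup{(1)} and \textup{(2)} together are equivalent to closure under $d$-extensions and $d$-quotients.
\end{theorem}

\begin{proof}
Every morphism and every $d$-extension in $\mc_L$ lies in some $\mc_F$, and the inclusions $\mc_F\subseteq\mc_L$ preserve $d$-cokernels, $d$-extensions and left minimality. By Lemma \ref{lem:minimal}, the subcategory $\uc_I$ is therefore closed under $d$-extensions and $d$-quotients if and only if each $\uc_I\cap\mc_F$ has this property in $\mc_F$. By \cite[Theorems 1.1 and 5.13]{AHJ1}, written in our coordinates, the latter means that (1) and (2) hold for tuples with entries in $F$. This proves the last statement.

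Assume (1) and (2), and consider a non-zero morphism $M_y\to M_x$ with $y\in I$. By \eqref{eq:hom}, the sequence $x'=(x_0,\dots,x_{d-1},y_d)$ is a tuple with $y\leq x'\leq x$, so $x'\in I$ by (1). Comparing supports shows that the morphism lands in the submodule $M_{x'}\subseteq M_x$. Hence $M_x$ has a maximal $\uc_I$-image if and only if (3) holds for $x$. By Lemma \ref{lem:image}, condition (3) is thus equivalent to contravariant finiteness, and Theorem \ref{thm:general} completes the proof.
\end{proof}

For $S\subseteq L$, the set $I(S)=\{x\mid x_d\in S\}$ always satisfies (1) and (2). This gives the following.

\begin{corollary}\label{cor:sharp}
The following are equivalent:
\begin{enumerate}
\item[(a)] Each subcategory of $\mc_L$ which is closed under $d$-extensions and $d$-quotients is a $d$-torsion class.
\item[(b)] No infinite strictly increasing sequence in $L$ has an upper bound.
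\item[(c)] The category $\ac_L$ is noetherian.
\end{enumerate}
\end{corollary}

\begin{proof}
If $c_0<c_1<\cdots$ has an upper bound $b$, then $I(\{c_0,c_1,\dots\})$ violates condition (3) for $x=(c_0,\dots,c_{d-1},b)$. Thus (a) implies (b).

Assume (b). Each object of $\ac_L$ has a finite filtration whose factors are one-dimensional on a single cell and zero elsewhere. A subobject of such a factor is determined by its support, which is a lower set in the cell. An infinite strictly ascending chain of subobjects would give points $p_1,p_2,\dots$ of the cell with $p_j\not\leq p_i$ for $i<j$. This is impossible, since by (b) every sequence in a cell has a subsequence which is weakly decreasing in each coordinate. Hence (c) holds.

Finally, (c) implies (a) by Corollary \ref{cor:dickson}(1).
\end{proof}

\begin{example}\label{ex:orders}
The following examples exist for every $d$.
\begin{enumerate}
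\item For $L=\{-\infty\}\cup\mathbb{Z}$, the category $\ac_L$ is noetherian, and $M_x$ has infinite length when $x_0=-\infty$. Corollaries \ref{cor:dickson}(1) and \ref{cor:lattice} thus cover cases outside the scope of \cite{AHJ1}.
\item For $L=\mathbb{N}\cup\{\infty\}$, the category $\ac_L$ is artinian, by the argument for Corollary \ref{cor:sharp} applied to descending chains. The subcategory $\uc_{I(\mathbb{N})}$ is closed under $d$-extensions and $d$-quotients, but it is not a $d$-torsion class.
\item Let $L=\{0<1<2<\cdots<\bar2<\bar1<\bar0\}$. Let $S_0$ and $S_1$ consist of $\mathbb{N}$ together with the elements $\bar n$ for $n$ even and $n$ odd, respectively. By Theorem \ref{thm:ordered}, both $\uc_{I(S_0)}$ and $\uc_{I(S_1)}$ are $d$-torsion classes, while their intersection $\uc_{I(\mathbb{N})}$ is not. This intersection is the union of the $d$-torsion classes $\uc_{I(\{0,\dots,n\})}$, so the two classes have no meet. The $d$-torsion classes in $\mc_L$ therefore do not form a lattice.
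\end{enumerate}
\end{example}

\end{document}
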